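\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}{Assumptions}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Convergence of the $k$-Means Minimization Problem\\ with Vanishing Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the cluster centers of the $k$-means method are curves and the data are points, a roughness penalty is needed.
Thorpe, Theil, Johansen and Cade proved that minima and minimizers converge in the large data limit if the penalty has a fixed weight and the noise is bounded.
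We let the weight $\lambda_n$ tend to zero and determine how fast it may do so, allowing any noise with finite variance.
For $k$ curves in $H^s$, the minimum converges to the unregularized one exactly when $n^{2s}\lambda_n\to\infty$.
For $k\geq2$, the minimizers stay bounded in $H^s$ for all laws with a smooth optimum exactly when $\lambda_n\gtrsim n^{-1/2}$.
If the limiting energy grows with order $q\geq 2$ around its optimum, the sharp threshold is $n^{-qs/(2s(q-1)+1)}$.
Above each of these $H^s$ thresholds the minimizers converge in norm.
In particular, the scaling $n^{-4/5}$ known for a single cubic spline carries over to every $k$ under quadratic growth, but fails for $k\ge2$ in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-means method \cite{lloyd} summarizes a data set by $k$ cluster centers, chosen to make the average cost of assigning each observation to its cheapest center as small as possible.
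Centers and observations need not be objects of the same kind.
Thorpe, Theil, Johansen and Cade \cite{TTJC} used this freedom to treat the smoothing-data association problem, in which unlabeled points $(t_i,z_i)\in[0,1]\times\R^\kappa$ are to be fitted by $k$ curves.
Since curves can interpolate any sample, the energy has to be regularized.
The subject of this paper is how little regularization is enough.

Let $\xi_1,\xi_2,\dots$ be independent observations in a space $X$ with law $P$, and let the centers $\mu=(\mu_1,\dots,\mu_k)$ belong to a Banach space $Y$.
Given a cost $d:X\times Y\to[0,\infty)$, a penalty $r:Y^k\to[0,\infty)$ and weights $\lambda_n>0$, put
\[
g_\mu(x)=\bigwedge_{j=1}^k d(x,\mu_j),\qquad
f_n(\mu)=\frac1n\sum_{i=1}^n g_\mu(\xi_i)+\lambda_n r(\mu),\qquad
f_\infty(\mu)=\int g_\mu\dd P,
\]
where $\bigwedge$ denotes the minimum, and let $\theta=\inf_{Y^k}f_\infty$.
Note that our $f_\infty$ contains no penalty.
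The smoothing-data association problem of integer order $s\ge1$ is the case
\begin{equation}\label{eq:sda}
Y=H^s([0,1];\R^\kappa),\qquad d((t,z),y)=|z-y(t)|^2,\qquad r(\mu)=\sum_{j=1}^k\|\partial^s\mu_j\|_{L^2}^2 .
\end{equation}

The main theorem of \cite{TTJC}, Theorem 4.6 there, takes $\lambda_n=\lambda$ constant and a cost that is bounded on the support of $P$.
It states that $\min f_n\to\min(f_\infty+\lambda r)$, and that minimizers are weakly precompact with limit points minimizing $f_\infty+\lambda r$.
The limit is thus biased by the penalty.
For a periodic model with $k=1$, $s=2$ and $\lambda_n=\lambda n^p$, a Fourier computation in \cite[Section 4.1]{TTJC} singles out the range $p\in[-\frac45,0]$.
The scaling for $k>1$ is left open there.

Thorpe and Johansen \cite{TJ16} later allowed unbounded noise in \eqref{eq:sda} and obtained strong convergence with a rate, for curves constrained to stay apart.
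Their $\lambda$ is still fixed.
They remark that for $k>1$ and $\lambda_n\to0$ one would expect convergence to a minimizer of $f_\infty$.
For $k=1$ the problem is convex and much more is known, including rates \cite{vdG}, universal consistency of truncated splines \cite{KK}, and a form of weak convergence for general splines in the sharp range $p\ge-\frac12$ \cite{TJ18}.
When $Y=X$ no penalty is needed, and consistency is known in great generality \cite{pollard81,lember,jaffe}; without a second moment it can fail \cite{BJZ}.
Loubes and Pelletier \cite{LP} estimate the optimal centers of a conditional law by a different, local, procedure.
We know of no earlier convergence theorem for \eqref{eq:sda} with $k>1$ and $\lambda_n\to0$.

We prove the convergence expected in \cite{TJ16} and find the admissible scalings.
The only moment we assume is $P|z|^2<\infty$, and the curves are unconstrained.
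Define
\begin{equation}\label{eq:alpha}
\alpha_q=\frac{qs}{2s(q-1)+1}\quad(2\le q<\infty),\qquad \alpha_\infty=\frac12 .
\end{equation}
For $\lambda_n=\lambda n^p$ with $p<0$, the results for \eqref{eq:sda} are as follows.
The terms in the second column are defined in Section~\ref{sec:sda}.
\begin{center}
\begin{tabular}{llll}
\hline
Conclusion & Laws & Exact range & $s=2$\\
\hline
$\min f_n\to\theta$ & each noisy $P$ & $p>-2s$ & $p>-4$\\
minimizers bounded in $H^s$ & all $P$ with a smooth optimum ($k\geq2$) & $p\ge-\frac12$ & $p\geq-\frac12$\\
minimizers bounded in $H^s$ & all $P$ with growth of order $q$ ($k\ge2$) & $p\ge-\alpha_q$ & $p\ge-\frac{2q}{4q-3}$\\
minimizers bounded in $H^s$ & each noisy $P$ with quadratic growth & $p\ge-\frac{2s}{2s+1}$ & $p\ge-\frac45$\\
\hline
\end{tabular}
\end{center}
Boundedness is meant in probability.
In the interior of the last three ranges the minimizers converge almost surely in the norm of $H^s$.
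The second and third ranges are exact for the class of laws, as shown by examples with $\kappa=1$.
An individual law in the class may do better, but no noisy law admits $p<-\frac{2s}{2s+1}$.

Section~\ref{sec:prelim} collects the tools we quote.
In Section~\ref{sec:general} we extend the theorem of \cite{TTJC} to vanishing weights for general $Y$.
Section~\ref{sec:sda} contains the main results: Theorem~\ref{thm:min} on the minimum, Theorem~\ref{thm:Hs} on convergence in $H^s$, and Theorem~\ref{thm:never} on its failure.
Section~\ref{sec:examples} has two examples.
The first shows that each exponent $\alpha_q$ is sharp.
The second treats two crossing tracks in Gaussian noise, for which the limiting curves turn out never to cross.

\section{Preliminaries}\label{sec:prelim}

We work on a complete probability space, write $P_n$ for the empirical measure, and write $Pu=\int u\dd P$.
The symbol $\mu^n$ denotes any measurably chosen global minimizer of $f_n$.
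We let $\cM$ be the set of minimizers of $f_\infty$ in $Y^k$, and $\cM_0$ the set of elements of $\cM$ with least $r$.
Constants $c,C>0$ may change from line to line and never depend on $n$ or on the variable $\mu$.

On $H^s$, for vector-valued functions as well, we use the norm $\|v\|_{H^s}^2=\|v\|_{L^2}^2+\|\partial^sv\|_{L^2}^2$.
By Taylor's theorem, on any interval $J$ there is a polynomial $p$ of degree less than $s$ with
\begin{equation}\label{eq:taylor}
\sup_J|v-p|\le |J|^{s-\frac12}\|\partial^sv\|_{L^2(J)} .
\end{equation}
If $u_1,\dots,u_s\in J$ have mutual distances at least $\delta|J|$, then Lagrange interpolation of $p$ gives
\begin{equation}\label{eq:interp}
\sup_J|v|\le C_\delta\Big(\max_i|v(u_i)|+|J|^{s-\frac12}\|\partial^sv\|_{L^2(J)}\Big).
\end{equation}
The Sobolev embedding, rescaled to intervals of length $h\in(0,1]$, gives
\begin{equation}\label{eq:sob}
\|v\|_{L^\infty}^2\le Ch^{-1}\big(\|v\|_{L^2}^2+h^{2s}\|\partial^sv\|_{L^2}^2\big).
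\end{equation}
By a theorem of Birman and Solomjak \cite{BS}, a ball of radius $R$ in $H^s$ contains a $\tau$-net for the uniform norm with at most $\exp(C(R/\tau)^{1/s})$ elements.

We fix a smooth function $0\le\phi\le1$, supported in $(-\frac12,\frac12)$ and equal to one on $[-\frac14,\frac14]$.
When $[0,1]$ is split into $N$ equal intervals $I$ with midpoints $m_I$, we write $\phi_I(t)=\phi(N(t-m_I))$.

The following is the usual symmetrization inequality combined with Maurer's contraction inequality \cite[Theorem 3]{maurer}.

\begin{theorem}\label{thm:maurer}
Let $\{u_v\}_{v\in S}$ be a countable family of integrable functions, and let $\Phi_v:X\to\R^l$ be measurable with $|u_v(x)-u_{v'}(x)|\le|\Phi_v(x)-\Phi_{v'}(x)|$.
Let $w_1,w_2,\dots$ be uniform on $\{-1,1\}^l$, independent of each other and of the data. Then
\[
\E\sup_{v\in S}(P-P_n)u_v\le\frac{2\sqrt2}{n}\,\E\sup_{v\in S}\sum_{i=1}^n w_i\cdot\Phi_v(\xi_i).
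\]
\end{theorem}

Suppose that $S$ lies in the ball of radius $R$ of a Hilbert space and that $\Phi_v(x)=b(x)L_xv$, with $L_x$ linear and of norm at most $a$.
The last supremum is then at most $R\|\sum_ib(\xi_i)L_{\xi_i}^*w_i\|$, and computing the second moment gives
\begin{equation}\label{eq:hilbert}
\E\sup_{v\in S}(P-P_n)u_v\le 2\sqrt{2l}\,aR\,(Pb^2/n)^{1/2}.
\end{equation}
Our families depend continuously on a parameter in a separable space, so countability is no restriction.
For the inequalities of Hoeffding, McDiarmid and Efron--Stein we refer to \cite{BLM}.

\section{The Case of General \texorpdfstring{$Y$}{Y}}\label{sec:general}

We begin under the hypotheses of \cite[Theorem 4.6]{TTJC}.
They carry no quantitative information, so the permitted decay of $\lambda_n$ is not explicit.
That a vanishing penalty selects a minimizer of least penalty is a classical principle \cite{attouch}; here the penalty must also dominate the sampling error.

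\begin{assumptions}\label{ass:gen}
The spaces $X$ and $Y$ are separable reflexive Banach spaces, and:
\begin{itemize}
\item[1.1.] For each $y$, the function $d(\cdot,y)$ is continuous and is bounded on the support of $P$.
\item[1.2.] If $x_m\to x$ and $y_n\rightharpoonup y$, then $\liminf_{m,n}d(x_m,y_n)\ge d(x,y)$.
\item[1.3.] The penalty $r$ is weakly lower semi-continuous and coercive.
\end{itemize}
\end{assumptions}

The proof of \cite[Theorem 4.4]{TTJC} shows that, almost surely, for all $\mu$ and all sequences $v^n\rightharpoonup\mu$,
\begin{equation}\label{eq:gamma}
P_ng_\mu\to f_\infty(\mu)\qquad\text{and}\qquad\liminf_nP_ng_{v^n}\ge f_\infty(\mu).
\end{equation}
By Fatou's lemma and the direct method, $\cM_0$ is non-empty whenever $\cM$ is.

\begin{theorem}\label{thm:gen}
Under Assumptions~\ref{ass:gen} there is a deterministic positive sequence $\ell_n\to0$ with the following property.
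If $\lambda_n\to\lambda\in[0,\infty)$ and $\lambda_n\ge\ell_n$ for large $n$, then almost surely:
\begin{itemize}
\item[(i)] $\min f_n\to\inf(f_\infty+\lambda r)$;
\item[(ii)] if this infimum is attained, then $(\mu^n)$ is weakly precompact, its weak limit points minimize $f_\infty+\lambda r$, and for $\lambda=0$ they lie in $\cM_0$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\lambda>0$ the proof in \cite{TTJC} applies unchanged, so let $\lambda=0$. Put
\[
U_n=\sup_\mu\frac{(\theta-P_ng_\mu)_+}{1+r(\mu)} .
\]
The supremum over $\{r\le R\}$ tends to zero by weak compactness and \eqref{eq:gamma}, and the supremum over $\{r>R\}$ is at most $\theta/R$.
Hence $U_n\to0$ almost surely.
If $\cM\ne\emptyset$, fix $\mu^*\in\cM_0$ and put $U_n'=|P_ng_{\mu^*}-\theta|$; otherwise put $U_n'=0$.
Choose $n_1<n_2<\cdots$ with $\Prob(\sup_{n\ge n_j}(U_n+U_n')>4^{-j})\le2^{-j}$, and let $\ell_n=2^{-j}$ for $n_j\le n<n_{j+1}$.
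By the Borel--Cantelli lemma, $U_n+U_n'=o(\ell_n)$ almost surely.

Once $U_n\le\lambda_n$ we have $f_n\ge\theta-U_n$.
Together with \eqref{eq:gamma} this gives (i).
Comparing $\mu^n$ with $\mu^*$ gives $(\lambda_n-U_n)r(\mu^n)\le\lambda_nr(\mu^*)+U_n+U_n'$, so $\limsup r(\mu^n)\le r(\mu^*)$.
Thus $(\mu^n)$ is bounded.
Any weak limit point $\mu$ satisfies $r(\mu)\le r(\mu^*)$ and, by \eqref{eq:gamma} and (i), $f_\infty(\mu)\le\theta$.
\end{proof}

For linear measurements the rate is explicit and the noise may be unbounded.

\begin{theorem}\label{thm:lin}
Let $Y$ be a separable Hilbert space and $d((t,z),y)=|z-A_ty|^2$, where $A_t:Y\to\R^\kappa$ is a measurable, uniformly bounded family of linear maps and $P|z|^2<\infty$.
Let $r$ be weakly lower semi-continuous with $r(\mu)\ge c\|\mu\|^2-C$.
If $\lambda_n\to0$ and $\sqrt n\lambda_n\to\infty$, then every subsequence has a further subsequence along which (i) and (ii) hold almost surely, with $\lambda=0$.
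\end{theorem}

\begin{proof}
Write $\mu=v/\tau$ with $\tau=1/\max\{1,\|\mu\|\}$.
Then
\[
\tau^2(g_\mu-g_0)=\bigwedge_{j}\big(|A_tv_j|^2-2\tau z\cdot A_tv_j\big).
\]
For $\|v\|\le1$ and $0\le\tau\le1$, this is a $C(1+|z|)$-Lipschitz function of $(\tau,A_tv_1,\dots,A_tv_k)$, and it vanishes at $v=0$.
Applying \eqref{eq:hilbert} with both signs shows that
\[
U_n:=\sup_\mu\frac{|(P_n-P)(g_\mu-g_0)|}{1+r(\mu)}\qquad\text{satisfies}\qquad\E U_n\le Cn^{-1/2}.
\]
Pass to a subsequence along which $U_n/\lambda_n\to0$ almost surely.
Eventually $f_n\ge\theta+(P_n-P)g_0-U_n$, and (i) follows from the law of large numbers.
If $\mu^*\in\cM_0$, then
\[
f_\infty(\mu^n)-\theta+(\lambda_n-U_n)r(\mu^n)\le\lambda_nr(\mu^*)+U_n(2+r(\mu^*)).
\]
Hence $f_\infty(\mu^n)\to\theta$ and $\limsup r(\mu^n)\le r(\mu^*)$, and (ii) follows by lower semi-continuity.
\end{proof}

We will see in Section~\ref{sec:ex1} that the scale $n^{-1/2}$ cannot be lowered.

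\section{The Smoothing-Data Association Problem}\label{sec:sda}

From now on we are in the setting \eqref{eq:sda} with $P|z|^2<\infty$.
The penalty is not coercive, since it vanishes on polynomials.
Minimizers of $f_n$ still exist, because each of the finitely many assignments of data to curves leaves $k$ ordinary smoothing spline problems.

Let $\nu$ be the law of $t$, let $\rho$ be the density of its absolutely continuous part, and let $Q_t$ be the conditional law of $z$.
We may assume that every $Q_t$ has a finite second moment.
For $a=(a_1,\dots,a_k)\in(\R^\kappa)^k$ put
\[
g_a(z)=\bigwedge_{j=1}^k|z-a_j|^2,\qquad D_t(a)=Q_tg_a,\qquad V_k(t)=\min_aD_t(a).
\]
The minimum is attained \cite[Theorem 4.12]{GL}, and we write $M_t$ for the set of minimizers.
Let $T_k$ be the set of times at which the support of $Q_t$ has at least $k$ points.
We call $P$ \emph{noisy} if $\int V_k\rho\dd t>0$.
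This holds, for instance, whenever $P$ has a density.

\subsection{Truncation of the Cost}

Curves may be very large on short intervals, and we have only two moments.
Both difficulties are handled by a truncation that leaves the optimal centers unchanged. Define
\[
\sigma(t)=(1+Q_t|z|^2)^{1/2},\qquad\beta(t,z)=|z|+3\sigma(t),\qquad\tg_a=g_a\wedge\beta^2,\qquad e_t(a)=Q_t\tg_a-V_k(t).
\]
For $\mu\in Y^k$ we write $\tg_\mu(t,z)=\tg_{\mu(t)}(t,z)$ and $\cE(\mu)=\int e_t(\mu(t))\,\nu(\mathrm dt)$.

\begin{lemma}\label{lem:trunc}
\begin{itemize}
\item[(i)] $P\beta^2<\infty$ and $|\tg_a-\tg_{a'}|\le2\beta|a-a'|$.
\item[(ii)] $\min\{3,D_t(a)-V_k(t)\}\le e_t(a)\le D_t(a)-V_k(t)$, and $\tg_a=g_a$ for $a\in M_t$.
\item[(iii)] $\theta=\int V_k\dd\nu$. Hence $\cE(\mu)=P\tg_\mu-\theta\ge0$, with equality exactly on $\cM$.
\item[(iv)] If $t\in T_k$ and $e_t(a^m)\to0$, then $(a^m)$ is bounded and its limit points lie in $M_t$.
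\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\sqrt{\tg_a}$ is $1$-Lipschitz in $a$ and is bounded by $\beta$.

(ii) If some $|a_j|\le3\sigma$, then $g_a\le\beta^2$ and nothing is truncated.
Otherwise $\tg_a\ge(3\sigma-|z|)_+^2$, and Jensen's inequality gives $Q_t\tg_a\ge4\sigma^2\ge V_k+3$.
The second case cannot occur for $a\in M_t$.

(iii) Clearly $\theta\ge\int V_k\dd\nu$.
Enumerate the rational $a$, starting with $0$, and at each time choose the best of the first $l$.
This gives simple functions whose energies decrease to $\int V_k\dd\nu$.
Now use that $\sqrt{f_\infty}$ is Lipschitz on $L^2(\nu)$, in which smooth functions are dense.

(iv) By (ii), $D_t(a^m)\to V_k(t)$.
If a center escaped to infinity along a subsequence, Fatou's lemma would give $V_k(t)\ge V_{k-1}(t)$, where $V_0=\infty$.
This is false, since adding a new support point to $k-1$ optimal centers strictly lowers the cost.
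Continuity of $D_t$ finishes the proof.
\end{proof}

\subsection{Convergence of the Minimum}

We first prove a uniform law of large numbers on sets that grow with $n$.
Nothing is assumed about $\nu$.

\begin{proposition}\label{prop:ulln}
If $R_n=o(n^s)$, then $\sup_{r(\mu)\le R_n^2}|(P_n-P)\tg_\mu|\to0$ almost surely.
\end{proposition}

\begin{proof}
Fix an integer $B$ and let $\chi$ be the indicator of $\{\beta\le B\}$.
The contribution of $\tg_\mu(1-\chi)$ is at most $(P_n+P)\beta^2(1-\chi)$, whose limit is small for large $B$.
It therefore suffices to treat $\tg_\mu\chi$.

Let $\Pi$ clip each coordinate to $[-2B,2B]$.
If $\chi=1$, a center moved by $\Pi$ is at distance at least $B\ge\beta$ from $z$, both before and after the move.
So $\tg_a\chi=\tg_{\Pi a}\chi$ is a $2B$-Lipschitz function of $\Pi a$.
By Theorem~\ref{thm:maurer}, for either sign,
\begin{equation}\label{eq:clip}
\E\sup_{r(\mu)\le R_n^2}\pm(P-P_n)\tg_\mu\chi\le\frac{CB}{n}\,\E\sup_{\|\partial^sv\|_{L^2}\le R_n}\sum_{i=1}^nw_i\,\Pi v(t_i),
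\end{equation}
where $v$ and the signs $w_i$ are scalar.

Condition on the data and choose $N\le n$.
Split $[0,1]$ into $N$ equal intervals, and split the ordered times in each interval into consecutive runs of at most $\lceil n/N\rceil$ points, using at most $2N$ runs in total.
The convex hulls of the runs have disjoint interiors and length at most $1/N$.
On each run replace $v$ by the polynomial from \eqref{eq:taylor}.
By the Cauchy--Schwarz inequality this changes the sum by at most $CnN^{-s}R_n$.

A clipped polynomial of degree less than $s$ has total variation at most $4sB$.
By summation by parts, its contribution on a run is at most $CB$ times the largest absolute partial sum of the signs in that run.
This maximum has expectation at most $C\sqrt{n/N}$.
Hence \eqref{eq:clip} is at most
\[
CB\big(B\sqrt{N/n}+N^{-s}R_n\big),
\]
which tends to zero if $R_n^{1/s}\ll N\ll n$.
Changing one observation changes the supremum on the left of \eqref{eq:clip} by at most $B^2/n$.
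McDiarmid's inequality and the Borel--Cantelli lemma complete the proof.
\end{proof}

\begin{theorem}\label{thm:min}
Let $\lambda_n\to0$.
\begin{itemize}
\item[(i)] If $n^{2s}\lambda_n\to\infty$, then almost surely $\min f_n\to\theta$, $\cE(\mu^n)\to0$, and $\dist(\mu^n(t),M_t)\to0$ in $\nu$-measure on $T_k$.
\item[(ii)] If $P$ is noisy and $n^{2s}\lambda_n\not\to\infty$, then $\min f_n$ does not converge to $\theta$ in probability.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Testing with fixed curves gives $\limsup\min f_n\le\theta$ almost surely.
So eventually $r(\mu^n)\le(\theta+1)/\lambda_n=o(n^{2s})$.
By Proposition~\ref{prop:ulln},
\[
\theta+\cE(\mu^n)=P\tg_{\mu^n}\le P_n\tg_{\mu^n}+o(1)\le\min f_n+o(1)\le\theta+o(1).
\]
This proves the first two claims.
Every subsequence then has a further one along which $e_t(\mu^n(t))\to0$ for $\nu$-almost every $t$, and Lemma~\ref{lem:trunc}(iv) gives the third.

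(ii) Pass to a subsequence with $n^{2s}\lambda_n\le C$.
Fix $\mu\in Y^k$ and let $y_i=z_i-\mu_{j(i)}(t_i)$ be the residual from the nearest curve.
Let $\mathcal I$ be the set of $i$ with $|t_l-t_i|\ge1/n$ for all $l\ne i$.
Add the function $v(t)=a\sum_{i\in\mathcal I}y_i\phi(n(t-t_i))$ to every curve, and keep the assignments.
The bumps have disjoint supports, so
\[
\min f_n\le P_ng_\mu+2\lambda_nr(\mu)-\big(2a-a^2-Ca^2n^{2s}\lambda_n\big)\frac1n\sum_{i\in\mathcal I}|y_i|^2 .
\]
Choose $a>0$, independent of $n$ and $\mu$, so that the bracket is at least $a$.
By Lebesgue's differentiation theorem and dominated convergence,
\[
\E\frac1n\sum_{i\in\mathcal I}|y_i|^2\ge\int V_k(t)\Big(1-\nu\big((t-\tfrac1n,t+\tfrac1n)\big)\Big)^{n-1}\rho(t)\dd t\longrightarrow\int V_ke^{-2\rho}\rho\dd t>0 .
\]
Taking the infimum over $\mu$ gives $\limsup\E\min f_n<\theta$ along the subsequence.
Since $0\le\min f_n\le P_n|z|^2$, the minima are uniformly integrable, and (ii) follows.
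\end{proof}

\subsection{Convergence in \texorpdfstring{$H^s$}{Hs}}

We now turn to the topology used in \cite{TTJC}.
Assumption 2.1 below cannot be avoided: in the range of Theorem~\ref{thm:min}(i), any weak limit point of $\mu^n$ lies in $\cM$.
Assumption 2.2 says that all $k$ curves are needed, and keeps a spare curve from drifting away.
It holds whenever $P$ has a density.
When these two hold we say that $P$ has a \emph{smooth optimum}.

Assumption 2.3 defines \emph{growth of order $q$}.
For $q=2$ it is an analogue, uniform in time, of Pollard's hypothesis of a unique optimum with positive definite Hessian \cite{pollard82}.
For $k=1$ its inequality holds automatically with $q=2$.
We write $\mu_\pi$ for the result of relabeling $\mu$ by a permutation $\pi$.

\begin{assumptions}\label{ass:q}
Let $q\in[2,\infty]$.
\begin{itemize}
\item[2.1.] The set $\cM$ is non-empty.
\item[2.2.] The restriction of $\nu$ to $T_k$ has at least $s$ points in its support.
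\item[2.3.] (Only if $q<\infty$.) There are $\mu^*\in\cM$ and $c>0$ such that $\nu\ge c\,\mathrm{Leb}$ and, for $\nu$-almost every $t$ and all $a$,
\[
D_t(a)-V_k(t)\ge c\min\{1,\dist_t(a)\}^q,\qquad\text{where }\dist_t(a)=\min_\pi|a-\mu^*_\pi(t)| .
\]
\end{itemize}
\end{assumptions}

The critical scale is $\eps_n=n^{-\alpha_q}$. By \eqref{eq:alpha},
\begin{equation}\label{eq:scale}
n^{-\frac12}=\eps_n^{1-\frac{2s-1}{2sq}}\le\eps_n^{\frac12+\frac1{4s}} .
\end{equation}
We need two deterministic lemmas. The first restores coercivity.

\begin{lemma}\label{lem:coer}
Under 2.1 and 2.2 there is $c_0\in(0,1]$ such that $\cE(\mu)\le c_0$ implies $\|\mu\|_{H^s}^2\le C(1+r(\mu))$.
The set $\cM_0$ is non-empty.
If $\cE(v^m)\to0$ and $r(v^m)$ is bounded, then $\dist_{L^\infty}(v^m,\cM)\to0$.
If moreover $\limsup r(v^m)\le\min_\cM r$, then $\dist_{H^s}(v^m,\cM_0)\to0$.
\end{lemma}

\begin{proof}
Choose disjoint closed intervals $J_1,\dots,J_s$ with $\nu(J_i\cap T_k)>0$.
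By Lemma~\ref{lem:trunc}(iv), each $t\in T_k$ has $\inf_{|a|\ge K}e_t(a)>0$ for large $K$.
So there are $K$ and sets $S_i\subset J_i$ of positive $\nu$-measure on which this infimum exceeds $1/K$.
If $\cE(\mu)<\min_i\nu(S_i)/K$, then each $S_i$ contains a point where $|\mu|<K$, and \eqref{eq:interp} gives the bound.

A sequence $v^m$ as in the statement is therefore bounded.
Every subsequence has a further one that converges weakly, and hence uniformly, to some $\mu$.
By Lemma~\ref{lem:trunc}(i), $\cE(\mu)=0$, so $\mu\in\cM$, and $r(\mu)\le\liminf r(v^m)$.
Applied to a minimizing sequence for $r$ in $\cM$, this shows $\cM_0\neq\emptyset$.
Under the last hypothesis we get $\mu\in\cM_0$ and $r(v^m)\to r(\mu)$, which upgrades weak to strong convergence.
\end{proof}

The second lemma shows that curves of low energy cannot exchange labels.

\begin{lemma}\label{lem:label}
Let Assumptions~\ref{ass:q} hold with $q<\infty$. There is $c_1>0$ such that, if $0<\eps\le1$,
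\[
\eps\le L\le c_1\eps^{\frac1{2s}}\qquad\text{and}\qquad\cE(\mu)+\eps r(\mu)\le L,
\]
then $\|\mu-\mu^*_\pi\|_{L^2}\le CL^{1/q}$ for some permutation $\pi$.
\end{lemma}

\begin{proof}
First, the optimal centers are separated.
Let $a=\mu^*(t)\in M_t$ and $j\ne l$.
If the cell of $a_j$ has positive mass, then $a_j$ is its mean, so handing this cell to $a_l$ costs at most $|a_j-a_l|^2$.
The center $a_j$ can then be moved far away, and 2.3 forces $|a_j-a_l|^2\ge c$.
By continuity there is $\delta\in(0,1]$ with $|\mu_j^*(t)-\mu_l^*(t)|\ge3\delta$ for all $t$ and all $j\ne l$.

By 2.3 and Lemma~\ref{lem:trunc}(ii),
\begin{equation}\label{eq:growth}
\int_0^1\min\{1,\dist_t(\mu(t))\}^q\dd t\le C\cE(\mu).
\end{equation}
Let $h=\eps^{1/(2s)}$ and $\tau\in(0,1)$.
The set where $\dist_t(\mu(t))>\tau$ has length at most $C\tau^{-q}c_1h$, which is at most $h/2$ if $c_1$ is small in terms of $\tau$.
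So on any interval $J\subset[0,1]$ of length $h$ there is a $\pi$ such that $|\mu-\mu_\pi^*|\le\tau$ on a subset of length at least $h/(2k!)$.
This subset contains $s$ points at mutual distances at least $h/(4s\,k!)$.
Since $r(\mu-\mu_\pi^*)\le CL/\eps$, inequality \eqref{eq:interp} gives
\[
\sup_J|\mu-\mu_\pi^*|\le C\big(\tau+h^{s-\frac12}(L/\eps)^{\frac12}\big)\le C(\tau+\sqrt{c_1}).
\]
Choose $\tau$, and then $c_1$, so that this is less than $\delta$.
The sets $\{t:|\mu(t)-\mu_\pi^*(t)|<\delta\}$ are then open and disjoint, and they cover $[0,1]$.
Hence one of them is the whole interval.
For that $\pi$ we have $\dist_t(\mu(t))=|\mu(t)-\mu_\pi^*(t)|<1$, and \eqref{eq:growth} gives the claim.
\end{proof}

Letting $\eps\to0$ shows that, for $q<\infty$, the set $\cM=\cM_0$ consists of the relabelings of $\mu^*$.
For $q=\infty$ we fix any $\mu^*\in\cM_0$.

The main estimate is a lower bound for the empirical energy that holds on all of $Y^k$.
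Its proof uses the peeling device familiar from penalized regression \cite{vdG}.
The range in which labels may be exchanged needs a separate bound.

\begin{proposition}\label{prop:lower}
Let Assumptions~\ref{ass:q} hold and let $\eta\in(0,1]$.
Let $Z_n\ge0$ be the smallest number such that
\begin{equation}\label{eq:lower}
P_n(g_\mu-g_{\mu^*})\ge\tfrac12\cE(\mu)-\eta\eps_nr(\mu)-Z_n\eps_n\qquad\text{for all }\mu\in Y^k .
\end{equation}
Then $Z_n=O_\Prob(1)$, and $Z_n=o(n^\delta)$ almost surely for every $\delta>0$.
\end{proposition}

\begin{proof}
Let $m$ be the power of two with $m\le n<2m$, and assume it is large. Put
\[
\eps=\eta\eps_{2m},\qquad\Lambda(\mu)=\cE(\mu)+\eps r(\mu),\qquad W_n(\mu)=(P-P_n)(\tg_\mu-\tg_{\mu^*}).
\]
By Lemma~\ref{lem:trunc}, $P_n(g_\mu-g_{\mu^*})\ge\cE(\mu)-W_n(\mu)$.
So $Z_n\le K$ as soon as
\begin{equation}\label{eq:goal}
W_n(\mu)\le\tfrac12\Lambda(\mu)+K\eps\qquad\text{for all }\mu .
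\end{equation}

\emph{Step 1: large $\Lambda$.}
Almost surely, for large $n$, we have $W_n\le(P+P_n)\beta^2\le3P\beta^2$.
This gives \eqref{eq:goal} when $\eps r(\mu)>6P\beta^2$.
On the remaining set $r(\mu)\le C/\eps=o(n^{2s})$, so $\sup W_n\to0$ there by Proposition~\ref{prop:ulln}.
Thus, almost surely for large $n$, \eqref{eq:goal} holds with $K=0$ for all $\mu$ with $\Lambda(\mu)>c_0$.

\emph{Step 2: a local bound.}
For $0<x\le y$ let $S(x,y)$ be the set of $\mu$ with $\|\mu-\mu^*\|_{L^2}\le x$ and $r(\mu-\mu^*)\le y^2$.
Take $h=(x/y)^{1/s}$.
For the Hilbert norm $(\|v\|_{L^2}^2+h^{2s}\|\partial^sv\|_{L^2}^2)^{1/2}$, the set $S(x,y)-\mu^*$ has radius at most $\sqrt2x$.
By \eqref{eq:sob}, evaluation at a point has norm at most $Ch^{-1/2}$.
Lemma~\ref{lem:trunc}(i) and \eqref{eq:hilbert} give
\begin{equation}\label{eq:local}
\E\sup_{S(x,y)}W_{2m}\le Cm^{-\frac12}x^{1-\frac1{2s}}y^{\frac1{2s}} .
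\end{equation}

\emph{Step 3: the modulus.}
Let $\gamma=(2s-1)/(8s^2)$. We claim that
\begin{equation}\label{eq:modulus}
\Psi(L):=\E\sup_{\Lambda(\mu)\le L\wedge c_0}W_{2m}(\mu)_+\le CL(\eps/L)^\gamma\qquad\text{for all }L\ge\eps .
\end{equation}
We may assume $L\le c_0$.
By Lemma~\ref{lem:coer}, every $\mu$ in the supremum has $\|\mu-\mu^*\|_{H^s}\le y:=C(L/\eps)^{1/2}$.

If $q=\infty$, take $x=y$ in \eqref{eq:local}. This gives $\Psi(L)\le C(\eps L)^{1/2}$, which is enough.

If $q<\infty$ and $L\le c_1\eps^{1/(2s)}$, note that $W_n$ and $\Lambda$ are invariant under relabeling.
By Lemma~\ref{lem:label} we may take $x=CL^{1/q}$.
Then \eqref{eq:scale} and \eqref{eq:local} give
\[
\Psi(L)\le C\eps(L/\eps)^{\frac{2s-1}{2sq}+\frac1{4s}}\le C(\eps L)^{1/2}.
\]

Finally let $q<\infty$ and $L>c_1\eps^{1/(2s)}$.
By \eqref{eq:growth}, $|\mu|\le C$ outside a set of length $CL$.
Everywhere, $|\mu|^2\le CL/\eps$.
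So we may take $x^2=C(1+L^2/\eps)$.
Using \eqref{eq:local}, then the inequality in \eqref{eq:scale}, then the lower bound on $L$, we find
\begin{align*}
\frac{\Psi(L)}{L}&\le\frac{Cm^{-1/2}}{L}\Big((L/\eps)^{\frac1{4s}}+L^{1-\frac1{4s}}\eps^{-\frac12}\Big)
\le C\Big(\eps^{\frac12}L^{\frac1{4s}-1}+(\eps/L)^{\frac1{4s}}\Big)\\
&\le C\Big(\eps^{\frac{(2s-1)^2}{8s^2}}+\eps^{\frac{2s-1}{8s^2}}\Big)\le C\eps^\gamma .
\end{align*}
Since $L\le1$, this proves \eqref{eq:modulus}.

\emph{Step 4: peeling.}
Let $K\ge1$ and $L_i=2^iK\eps$ for $i\ge0$.
With $m$ held fixed, $n\sup_{\Lambda\le L_i\wedge c_0}(W_n)_+$ is a submartingale in $n$.
By Doob's inequality and \eqref{eq:modulus},
\[
\Prob\Big(\max_{m\le n\le2m}\ \sup_{\Lambda\le L_i\wedge c_0}W_n>\frac{L_i}4\Big)\le\frac{8\Psi(L_i)}{L_i}\le C(2^iK)^{-\gamma}.
\]
The union of these events has probability at most $CK^{-\gamma}$.
Outside it, \eqref{eq:goal} holds whenever $\Lambda(\mu)\le c_0$, as one sees by taking the least $i$ with $\Lambda(\mu)\le L_i$.
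Together with Step 1 this gives $Z_n=O_\Prob(1)$.
Taking $K=m^{\delta/2}$ and summing over the powers of two gives the almost sure bound.
\end{proof}

\begin{theorem}\label{thm:Hs}
Let Assumptions~\ref{ass:q} hold for some $q\in[2,\infty]$, and let $\lambda_n\to0$.
\begin{itemize}
\item[(i)] If $\liminf n^{\alpha_q}\lambda_n>0$, then $\|\mu^n\|_{H^s}=O_\Prob(1)$, $\cE(\mu^n)=O_\Prob(\lambda_n)$, and $\dist_{L^\infty}(\mu^n,\cM)\to0$ in probability.
For $q<\infty$ we also have $\min_\pi\|\mu^n-\mu_\pi^*\|_{L^2}=O_\Prob(\lambda_n^{1/q})$.
\item[(ii)] If $n^{\alpha_q}\lambda_n\to\infty$, then $\dist_{H^s}(\mu^n,\cM_0)\to0$ in probability.
The convergence is almost sure if $\lambda_n\ge n^{\delta-\alpha_q}$ for some $\delta>0$ and all large $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\eta$ with $\lambda_n\ge2\eta\eps_n$ for large $n$.
Inserting \eqref{eq:lower} into $f_n(\mu^n)\le f_n(\mu^*)$ gives
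\[
\tfrac12\cE(\mu^n)+(\lambda_n-\eta\eps_n)r(\mu^n)\le\lambda_nr(\mu^*)+Z_n\eps_n .
\]
Hence $\cE(\mu^n)=O_\Prob(\lambda_n)$ and $r(\mu^n)=O_\Prob(1)$.
Part (i) now follows from Lemma~\ref{lem:coer}, and from Lemma~\ref{lem:label} with $\eps=\lambda_n$ and $L$ a large multiple of $\lambda_n$.
In case (ii), $Z_n\eps_n/\lambda_n\to0$ in the stated sense.
So $\cE(\mu^n)\to0$ and $r(\mu^n)\le r(\mu^*)+o(1)$ in that sense, and Lemma~\ref{lem:coer} applies again.
\end{proof}

For $q=2$ and $\lambda_n\asymp n^{-\alpha_2}$ the $L^2$ rate is $n^{-s/(2s+1)}$.
This is the optimal rate for a single regression curve \cite{stone}.

\subsection{Insufficient Regularization}

We now show that no noisy law allows a scale below $n^{-\alpha_2}$, whatever the shape of $f_\infty$.
The idea is that a fixed $\mu$ is very unlikely to be a near-minimizer, while a bounded minimizer would make some element of a small net a near-minimizer.

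\begin{proposition}\label{prop:fixed}
Let $P$ be noisy. There is $c_2>0$ with the following property.
Let $K>0$ and $N=\lfloor Kn^{1/(2s+1)}\rfloor$, and suppose that $\lambda_n\le N^{-2s}$ for large $n$.
Then, almost surely for large $n$, every deterministic $\mu\in Y^k$ satisfies
\[
\Prob\big(f_n(\mu)\le\min f_n+c_2N/n\ \big|\ t_1,\dots,t_n\big)\le e^{-c_2N}.
\]
\end{proposition}

\begin{proof}
Let $T^\delta$ be the set of $t$ such that every union of $k$ open balls of radius $\delta$ has $Q_t$-measure at most $1-\delta$.
If $V_k(t)>0$, then $Q_t$ has at least $k+1$ support points, so $t\in T^\delta$ for small $\delta$.
We may therefore fix $\delta$ such that the measure $\nu_0=(\rho\wedge1)\mathbb I_{T^\delta}\dd t\le\nu$ has mass $b>0$.

Split $[0,1]$ into $N$ equal intervals $I$, and let $I'$ be the middle half of $I$.
Then $\sum_I\nu_0(I')\to b/2$ and $\nu_0(I')\le1/N$.
So, for large $N$, at least $bN/6$ intervals have $\nu_0(I')\ge b/(6N)$.
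Let $n_I$ be the number of times $t_i$ in $I'\cap T^\delta$.
By the Chernoff bound and the Borel--Cantelli lemma, almost surely for large $n$, all these intervals have $n_I\ge bn/(12N)$.
At most $bN/12$ intervals contain more than $12n/(bN)$ of the times.
Discarding those leaves at least $bN/12$ intervals, which we call good.

Condition on the times, and let $y_i=z_i-\mu_{j(i)}(t_i)$ be the residual from the nearest curve.
Add $\sum_Ia_I\phi_I$ to every curve, keep the assignments, and optimize over $a_I\in\R^\kappa$. This gives
\begin{equation}\label{eq:gain}
f_n(\mu)-\min f_n\ge\sum_I\frac{|S_I|^2}{n^2\big(P_n\phi_I^2+k\lambda_n\|\partial^s\phi_I\|_{L^2}^2\big)},
\quad
S_I=\sum_i\phi_I(t_i)y_i-n\lambda_n\sum_j\int\partial^s\mu_j\,\partial^s\phi_I\dd t .
\end{equation}
The $S_I$ are conditionally independent.
On a good interval the denominator is at most $Cn^2/N$.

Let primes denote conditionally independent copies.
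If $t_i\in T^\delta$, then $y_i$ lies in any given open ball of radius $\delta$ with probability at most $1-\delta$.
Hence $|y_i-y_i'|\ge\delta$ with probability at least $\delta$.
For a good interval and large $n$, with probability at least $\frac12$, at least $\delta n_I/2$ terms of the sum
\[
S_I-S_I'=\sum_i\phi_I(t_i)(y_i-y_i')
\]
have length at least $\delta$.
The terms are symmetric, so we may attach independent random signs to them.
A sum $U$ of fixed vectors with random signs satisfies $\E|U|^4\le3(\E|U|^2)^2$.
By the Paley--Zygmund inequality, $|U|^2\ge\frac12\E|U|^2$ with probability at least $\frac1{12}$.
It follows that $|S_I-S_I'|^2\ge\delta^3n_I/4$ with probability at least $\frac1{24}$, and so $|S_I|^2\ge\delta^3n_I/16$ with probability at least $\frac1{48}$.

Thus each good interval contributes at least $c/n$ to \eqref{eq:gain} with probability at least $\frac1{48}$, independently of the others.
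Hoeffding's inequality finishes the proof.
None of the constants depends on $K$ or $\mu$.
\end{proof}

\begin{theorem}\label{thm:never}
Let $P$ be noisy.
If $\lambda_n=O(n^{-2s/(2s+1)})$, then almost surely no subsequence of $(\mu^n)$ converges in the norm of $H^s$.
If $\lambda_n=o(n^{-2s/(2s+1)})$, then $\|\mu^n\|_{H^s}\to\infty$ almost surely.
\end{theorem}

\begin{proof}
Freezing the assignments of $\mu^n$ gives a quadratic functional that dominates $f_n$ and agrees with it at $\mu^n$.
So $\mu^n$ also minimizes this functional, whose linear term at $\mu^n$ therefore vanishes. Hence
\begin{equation}\label{eq:semi}
f_n(\mu^n+v)\le\min f_n+\|v\|_{L^\infty}^2+\lambda_nr(v)\qquad\text{for all }v\in Y^k .
\end{equation}

Let $K$ and $N$ be as in Proposition~\ref{prop:fixed}, and fix $\mu^\circ\in Y^k$.
Put $R^2=c_3N^{2s+1}/n$ and $\tau^2=c_2N/(2n)$.
The $H^s$ ball of radius $R$ about $\mu^\circ$ contains a uniform $\tau$-net with at most $\exp(C(c_3/c_2)^{1/(2s)}N)$ elements.
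Choose $c_3$, independently of $K$, so small that this number is at most $e^{c_2N/2}$ and that $4\lambda_nR^2\le c_2N/(2n)$.

If $\mu^n$ lies in the ball, then by \eqref{eq:semi} some element $\mu$ of the net has $f_n(\mu)\le\min f_n+c_2N/n$.
By Proposition~\ref{prop:fixed} this has conditional probability at most $e^{-c_2N/2}$, which is summable in $n$. Therefore, almost surely,
\[
\liminf_n\|\mu^n-\mu^\circ\|_{H^s}^2\ge c_3K^{2s+1}.
\]
By separability this holds for all $\mu^\circ$ at once.
Under the first hypothesis some $K>0$ is admissible, and under the second every $K$ is.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples have $\kappa=1$ and rest on one identity.
Let $\zeta$ be a symmetric random variable with finite variance, and put
\[
\psi(x)=\E|\zeta-x|,\qquad\Delta(x)=\psi(0)^2+x^2-\psi(x)^2 .
\]
For two centers $x\pm u$ with $u\ge0$, the cost is $(|\zeta-x|-u)^2$. Therefore
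\begin{equation}\label{eq:two}
\E g_{(x-u,x+u)}(\zeta)=\E\zeta^2-\psi(0)^2+\Delta(x)+(u-\psi(x))^2 .
\end{equation}
Since $\psi$ is $1$-Lipschitz, a bound $\Delta(x)\ge c\min\{1,|x|\}^q$ implies the inequality in Assumption 2.3, with optimal centers $\pm\psi(0)$.

For the Laplace density $\frac12e^{-|z|}$ we have $\psi(x)=|x|+e^{-|x|}$, and
\begin{equation}\label{eq:laplace}
\Delta(x)=2e^{-|x|}(\sinh|x|-|x|)\asymp\min\{1,|x|\}^3 .
\end{equation}
The degeneracy of the $2$-means problem for this law is known; see \cite{SB,radchenko}.

\subsection{Example 1: Sharpness of the Thresholds}\label{sec:ex1}

\begin{theorem}\label{thm:sharp}
Let $k\ge2$ and $q\in[2,\infty]$.
There is a compactly supported law $Q$ on $\R$ such that $P=\mathrm{Leb}\otimes Q$ satisfies Assumptions~\ref{ass:q}, and $r(\mu^n)\to\infty$ in probability along any subsequence on which $n^{\alpha_q}\lambda_n\to0$.
For $k=2$ and $q=3$ the same is true of the Laplace law.
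\end{theorem}

\begin{proof}
\emph{Step 1: the law for $k=2$.}
On $[-1,1]$ let $\psi(x)=\sqrt{1+x^2}-|x|^q/(4q^2)$.
Here and below, terms involving a $q$th power are omitted if $q=\infty$.
On $(-1,1)$ this function has a positive second derivative, and its slope at $1$ lies in $(0,1)$.
Continue it along its tangent lines until they meet the graph of $|x|$, and by $|x|$ thereafter.
Then $\psi$ is even and convex, and $\frac12\psi''$ is a symmetric probability measure with compact support.
If $\zeta$ has this law, then $\E|\zeta-x|=\psi(x)$, since the difference is affine and vanishes for large $|x|$.

We have $\psi(0)=1$ and $\Delta\ge0$.
For $q<\infty$ we have $\Delta\asymp\min\{1,|x|\}^q$, and for $q=\infty$ we have $\Delta=0$ on $[-1,1]$.
By \eqref{eq:two}, Assumptions~\ref{ass:q} hold with the constant curves $\mu^*=(-1,1)$.

\emph{Step 2: the law for $k>2$.}
Give mass $1/(k-1)$ to the law of $\zeta$ and to each of the points $H,2H,\dots,(k-2)H$, where $H$ is large.
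Suppose that $(k-1)Qg_a<\E\zeta^2$.
Then each atom has a center within a bounded distance, and so does the support of $\zeta$.
The last center must also be within a bounded distance of that support, since a single center serving $\zeta$ costs at least $\E\zeta^2$.
Thus, after relabeling,
\[
(k-1)Qg_a=\E g_{(a_1,a_2)}(\zeta)+\sum_{l=1}^{k-2}|a_{l+2}-lH|^2 .
\]
The optimal value of the right side is $\E\zeta^2-1$.
So Assumptions~\ref{ass:q} hold with $\mu^*=(-1,1,H,\dots,(k-2)H)$.

\emph{Step 3: a flat direction.}
For $|x|\le1$ put
\[
a(x)=\big(x-\sqrt{1+x^2},\ x+\sqrt{1+x^2},\ H,\dots,(k-2)H\big),\qquad u_x=g_{a(x)}-g_{a(0)} .
\]
Then $|u_x(z)|\le C|x|(1+|z|)$, and \eqref{eq:two} gives $0\le Qu_x\le C|x|^q$.
For $z\ne0$ in the support of $\zeta$ we have $u_x(z)/x\to-2\operatorname{sign}(z)(|z|-1)$ as $x\to0$.
By Fatou's lemma there is $x_0\in(0,1]$ with $\operatorname{Var}_Qu_x\ge cx^2$ for $|x|\le x_0$.
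All these facts also hold for the Laplace law with $k=2$ and $q=3$.

\emph{Step 4: a competitor.}
Fix $K\ge1$ and put $x=x_0\eps_n^{1/q}$ and $N=\lceil K\eps_n^{-1/(qs)}\rceil$, so that $N\le n$ for large $n$.
For each of the $N$ equal intervals $I$, let $U_I(t,z)=u_{x\phi_I(t)}(z)$ and $X_I=(P_n-P)U_I$.
By Step 3,
\[
\E X_I^2\ge\frac{cx^2}{nN},\qquad\E X_I^4\le\frac{Cx^4}{(nN)^2}.
\]
H\"older's inequality gives $\E|X_I|\ge cx/\sqrt{nN}$.
Since $X_I$ is centered, $G=\sum_I(X_I)_-$ has mean at least $cx\sqrt{N/n}$, and this is at least $c\sqrt K\eps_n$ by \eqref{eq:scale}.
The $U_I$ have disjoint supports, so the Efron--Stein inequality gives $\operatorname{Var}G\le Cx^2/n$.
Hence $G\ge c\sqrt K\eps_n$ with probability at least $1-C/K$.

Now take $\mu(t)=a\big(x\sum_{I:X_I<0}\phi_I(t)\big)$.
Then $r(\mu)\le Cx^2N^{2s}\le CK^{2s}$ and $P_n(g_\mu-g_{\mu^*})\le-G+C\eps_n$.
So, with probability at least $1-C/K$,
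\[
\eps_n^{-1}\big(\min f_n-P_ng_{\mu^*}\big)\le-c\sqrt K+C+CK^{2s}\lambda_n/\eps_n .
\]
As $K$ is arbitrary, the left side tends to $-\infty$ in probability when $\lambda_n/\eps_n\to0$.
By Proposition~\ref{prop:lower} with $\eta=1$, it is at least $-r(\mu^n)-Z_n$, where $Z_n=O_\Prob(1)$.
Hence $r(\mu^n)\to\infty$ in probability.
\end{proof}

For two cubic splines and Laplace data the threshold is therefore $n^{-2/3}$, not $n^{-4/5}$.
If the penalty is replaced by $\|\mu\|_{H^s}^2$, the energy of the competitor rises by only $C\lambda_n$, and the same argument applies.
The case $q=\infty$ thus also shows that the scale $n^{-1/2}$ in Theorem~\ref{thm:lin} cannot be lowered.

\subsection{Example 2: Crossing Tracks}

We consider the independent-sampling form of the crossing experiment in \cite[Section 5.1]{TTJC}.
Let $k=2$ and $\nu\ge c\,\mathrm{Leb}$.
Each observation comes from one of two tracks $x^1,x^2\in H^s$, chosen with equal probability, with added $N(0,\tau^2)$ noise, $\tau>0$.
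Put $m=(x^1-x^2)/(2\tau)$ and $h(m)=\E|m+\mathcal N|$, where $\mathcal N$ is standard normal.

\begin{proposition}
Assumptions~\ref{ass:q} hold with $q=2$ and $\mu^*_{1,2}=\frac12(x^1+x^2)\mp\tau h(m)$.
\end{proposition}

\begin{proof}
The function $h$ is smooth, so $\mu^*\in Y^2$.
After centering and scaling, $Q_t$ is the law of $\zeta=\pm m+\mathcal N$ with a random sign.
By \eqref{eq:two} it suffices to show that $\Delta(x)\ge c\min\{1,x^2\}$, uniformly for bounded $m$.

Compare the density of $|\zeta|$ with the exponential density of the same mean $h=h(m)$.
The logarithm of their ratio has derivative $-y+m\tanh(my)+1/h$ at $y\geq 0$.
This derivative is concave, is positive at $0$, and tends to $-\infty$, so the ratio is unimodal.
As the masses and means agree, the difference of the densities has sign pattern $-,+,-$.
Subtracting from a convex function its chord through the two crossing points shows that the exponential law gives it the larger expectation. Hence
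\[
\psi(x)=|x|+\E(|\zeta|-|x|)_+\le|x|+he^{-|x|/h}.
\]
By \eqref{eq:laplace} and scaling, $\Delta$ is uniformly positive outside any neighborhood of $0$.
At the origin $\Delta(0)=\Delta'(0)=0$, and since $h\le\sqrt{1+m^2}$,
\[
\Delta''(0)=2-\frac{4he^{-m^2/2}}{\sqrt{2\pi}}\ge2-\frac4{\sqrt{2\pi}}>0 .
\]
Joint smoothness of $\Delta$ in $(m,x)$ gives the required uniform bound.
\end{proof}

Take $s=2$ and $\lambda_n=\lambda n^p$ with $p<0$.
By Theorems~\ref{thm:Hs} and~\ref{thm:never}, the minimizers are bounded in probability in $H^2$ exactly when $p\ge-\frac45$.
Up to relabeling, they converge almost surely to $\mu^*$ in $H^2$ exactly when $p>-\frac45$.
The two limiting curves stay at least $2\tau\sqrt{2/\pi}$ apart, even where $x^1$ and $x^2$ cross.
So in this range the fitted curves eventually never cross.
A vanishing weight of this size removes the bias of the penalty, but it cannot be used to detect a crossing of two noisy tracks.

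\begin{thebibliography}{99}

\bibitem{attouch} H. Attouch. Viscosity solutions of minimization problems. \emph{SIAM J. Optim.}, 6:769--806, 1996.

\bibitem{BS} M. Sh. Birman and M. Z. Solomjak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR-Sb.}, 2:295--317, 1967.

\bibitem{BJZ} M. Blanchard, A. Q. Jaffe, and N. Zhivotovskiy. Consistency and inconsistency in $k$-means clustering. arXiv:2507.06226.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{GL} S. Graf and H. Luschgy. \emph{Foundations of Quantization for Probability Distributions}. Springer, 2000.

\bibitem{jaffe} A. Q. Jaffe. Asymptotic theory of geometric and adaptive $k$-means clustering. arXiv:2202.13423.

\bibitem{KK} M. Kohler and A. Krzy\.zak. Nonparametric regression estimation using penalized least squares. \emph{IEEE Trans. Inform. Theory}, 47:3054--3058, 2001.

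\bibitem{lember} J. Lember. On minimizing sequences for $k$-centres. \emph{J. Approx. Theory}, 120:20--35, 2003.

\bibitem{lloyd} S. Lloyd. Least squares quantization in PCM. \emph{IEEE Trans. Inform. Theory}, 28:129--137, 1982.

\bibitem{LP} J.-M. Loubes and B. Pelletier. Prediction by quantization of a conditional distribution. \emph{Electron. J. Stat.}, 11:2679--2706, 2017.

\bibitem{maurer} A. Maurer. A vector-contraction inequality for Rademacher complexities. In \emph{Algorithmic Learning Theory}, pages 3--17. Springer, 2016.

\bibitem{pollard81} D. Pollard. Strong consistency of $k$-means clustering. \emph{Ann. Statist.}, 9:135--140, 1981.

\bibitem{pollard82} D. Pollard. A central limit theorem for $k$-means clustering. \emph{Ann. Probab.}, 10:919--926, 1982.

\bibitem{radchenko} P. Radchenko. Mixed-rates asymptotics. \emph{Ann. Statist.}, 36:287--309, 2008.

\bibitem{SB} R. J. Serinko and G. J. Babu. Weak limit theorems for univariate $k$-mean clustering under a nonregular condition. \emph{J. Multivariate Anal.}, 41:273--296, 1992.

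\bibitem{stone} C. J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.}, 10:1040--1053, 1982.

\bibitem{TJ16} M. Thorpe and A. M. Johansen. Convergence and rates for fixed-interval multiple-track smoothing using $k$-means type optimization. \emph{Electron. J. Stat.}, 10, 2016. arXiv:1506.02676.

\bibitem{TJ18} M. Thorpe and A. M. Johansen. Pointwise convergence in probability of general smoothing splines. \emph{Ann. Inst. Statist. Math.}, 70, 2018. arXiv:1506.08450.

\bibitem{TTJC} M. Thorpe, F. Theil, A. M. Johansen, and N. Cade. Convergence of the $k$-means minimization problem using $\Gamma$-convergence. \emph{SIAM J. Appl. Math.}, 75, 2015. Numbering refers to arXiv:1501.01320.

\bibitem{vdG} S. van de Geer. \emph{Empirical Processes in M-Estimation}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
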